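# An exact coherent router with optimal delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherent router sends a qubit to an output selected by control qubits that may be in superposition. We construct a router with $n$ control qubits and $N=2^n$ outputs that has no coherent error and finishes in time $\pi(n+2)/J$, where $J$ bounds every coupling. Its Hamiltonian is time independent and has $O(N)$ terms. Each term acts on at most four qubits, and each qubit enters at most four terms. The same network performs a quantum random access memory query. The best previous static construction with this locality and degree takes a time of order $\log^2N$, and we show that the order $\log N$ is optimal. Using only two-body exchange and $ZZ$ couplings, we also give an exact four-qubit router and an exact logarithmic-time tree with one control qubit per junction.

## Introduction

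A quantum processor assembled from modules has to move states between them. Permanently coupled qubits can do this without pulses [1], and suitably chosen couplings make the transfer along a chain perfect [2,3]. With several receivers, the destination can be selected by local fields [4] or by pulses [5].

Christensen, Rasmussen, Petrosyan and Zinner let a qubit make this selection [6]. Their router blocks the unwanted output by a large $ZZ$ shift, so it is approximate. Its extension to $N$ outputs takes $N-1$ control qubits and $N-1$ steps of switched detunings. Later work has used chiral interference in Rydberg atoms [7] and has demonstrated driven superconducting routers [8,9].

Routing to many outputs is also the central operation of a quantum random access memory (QRAM) [10]. Pipelined circuits perform it in depth $O(\log N)$, with $\Omega(N)$ externally applied gates [11]. Jain, Dalzell and Hann recently removed the external control [12]. Their static Hamiltonian has $O(N)$ terms, locality four and degree four, and it completes an exact query in time $\Theta(\log^2N)$. It follows a single Feynman–Peres clock [13,14], so its steps occur one after another.

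Here we reduce this time to the optimal $\Theta(\log N)$ with the same locality, degree and order of size, and the operation remains exact. All address bits travel at once, carried by excitations that keep each other in order by colliding. Local clocks are an established idea [15–17], as is their mapping to an $XX$ chain [16,18]; see also Ref. [19] for the problem of timing their arrival. Our coupling strengths come from Proctor's $\mathfrak{sl}_2$ representation on partitions into distinct parts [20]. The new step is a network of bounded degree in which loading the address, routing, and erasing the path together form exactly this solvable system.

We begin with two outputs and then concatenate junctions, using two-body couplings throughout. We next construct the router with a binary address, which is the main result. We close with the speed limit and the effect of noise. Supporting proofs are in the Supplementary Material.

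## Router with two outputs

We set $\hbar=1$ and write $\sigma^+=|1\rangle\langle0|$, $\hat n=\sigma^+\sigma^-$ and $P_u=|u\rangle\langle u|$. For a qubit $q$, the state $|q\rangle$ has a single excitation on $q$. The router consists of an input $I$, two empty outputs $O_0,O_1$ and a control $C$. It should move the state of $I$ to $O_u$ when the control is in $|u\rangle$.

The layout of Ref. [6] cannot do this exactly for any finite parameters. For a fixed control state, an excitation moves on the chain $O_0$–$I$–$O_1$, which has three distinct eigenvalues $E$. Perfect transfer to $O_0$ requires $|\langle I|E\rangle|=|\langle O_0|E\rangle|$ for each eigenvector, and the end component of an eigenvector of a chain is never zero. If $\epsilon$ is the energy of $O_0$ and $J^x$ its coupling, then $(E-\epsilon)\langle O_0|E\rangle=J^x\langle I|E\rangle$. Hence $|E-\epsilon|=|J^x|$, which allows only two values of $E$.

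One more exchange coupling, between the outputs, removes this obstruction. With $p,q$ running over $I,O_0,O_1$, take

$$
H=J\sum_{p<q}(\sigma_p^+\sigma_q^-+\text{h.c.})-3J\,(P_0^{C}\hat n_{O_1}+P_1^{C}\hat n_{O_0})+\omega\sum_p\hat n_p . \tag{1}
$$

The two $ZZ$ couplings have opposite signs and magnitude $J^z=3J/4$.

Fix the control value $u$ and let $|\pm\rangle=(|I\rangle\pm|O_u\rangle)/\sqrt2$. The state $|-\rangle$ has energy $\omega-J$. On the span of $|+\rangle$ and $|O_{1-u}\rangle$,

$$
H=\omega-J+M,\qquad M=J\begin{pmatrix}2&\sqrt2\\ \sqrt2&-2\end{pmatrix},\qquad M^2=6J^2 .
$$

At $T=\pi/(\sqrt6J)$ we have $e^{-iMT}=-1$, so $|I\rangle\to-e^{-i(\omega-J)T}|O_u\rangle$. The choice $\omega=(1-\sqrt6)J$ makes the prefactor equal to one. The state without an excitation has zero energy for both $u$. By linearity, the routing is exact for all input and control states.

## Concatenated routers

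To join many junctions without switching, we need a closed port to stay closed at all times. We achieve this with a dark state, in the spirit of the diamonds of Ref. [5]. The control shifts the energies of four qubits, which acts as a controlled hop between their collective modes. A related change of basis has been used to lower the locality of clock Hamiltonians [21].

Place a bus qubit at every binary string $v$ of length at most $n$. The empty string is the input, and the strings of length $n$ are the outputs. Each $v$ of length $d<n$ has a control $C_v$ and four junction qubits $(v,s)$, where $s=(s_0,s_1)\in\{\pm1\}^2$. We set

$$
\begin{aligned}
H_v={}&K_{3d+2}\sum_s\big(s_0P_0^{C_v}+s_1P_1^{C_v}\big)\hat n_{v,s}\\
&+\frac12\sum_s\Big[\sigma^+_{v,s}\big(K_{3d+1}\sigma^-_v+K_{3d+3}(s_0\sigma^-_{v0}+s_1\sigma^-_{v1})\big)+\text{h.c.}\Big],
\end{aligned}\tag{2}
$$

with

$$
K_\ell=\frac{2J}{3n+1}\sqrt{\ell(3n+1-\ell)}\le J .
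$$

The Hamiltonian is $\sum_vH_v$ plus a common frequency $\omega$ on all bus and junction qubits. It contains only exchange couplings, $ZZ$ couplings and local fields. Each qubit couples to at most eight others.

The three modes

$$
|\alpha_v\rangle=\tfrac12\sum_s|v,s\rangle,\qquad |\beta_{v,u}\rangle=\tfrac12\sum_ss_u|v,s\rangle\quad(u=0,1)
$$

are orthonormal. In this junction, the bus qubit $v$ couples only to $\alpha_v$, and the bus qubit $vu$ only to $\beta_{v,u}$. When $C_v$ is in $|u\rangle$, the first line of Eq. (2) multiplies $|v,s\rangle$ by $K_{3d+2}s_u$. It therefore exchanges $\alpha_v$ with $\beta_{v,u}$ and never takes either of them to $\beta_{v,1-u}$.

For each basis state of the controls, the excitation is thus confined to a chain that runs from the input to the selected output through links

$$
|v\rangle\leftrightarrow|\alpha_v\rangle\leftrightarrow|\beta_{v,u}\rangle\leftrightarrow|vu\rangle .
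$$

The couplings along it are $K_1,\dots,K_{3n}$. This is the perfect-transfer chain of Refs. [2,3]: its Hamiltonian is $\omega+4JL_x/(3n+1)$ for a spin $3n/2$. At

$$
T=\frac{\pi(3n+1)}{4J}
$$

the excitation arrives with amplitude $(-i)^{3n}e^{-i\omega T}$, whatever the path. A choice of $\omega$ with $|\omega|\le\pi/T\le J$ makes this amplitude one. The tree is therefore an exact coherent router.

It still needs $N-1$ control qubits. Sharing one control among all junctions of a level would reduce this number to $n$, but the last control would then have $N$ couplings. With bounded degree, the network must transport the address itself.

## Router with a binary address

Consider an input $I$, controls $C_1,\dots,C_n$, and outputs $O_a$ with $a\in\{0,1\}^n$. For a two-qubit unitary $G$, define

$$
U=\sum_a|a\rangle\langle a|_C\otimes G_{I,O_a}. \tag{3}
$$

If $G$ is SWAP and the outputs are empty, $U$ is the coherent router. If $G$ is a CNOT with target $I$, it is a QRAM query to data held in the qubits $O_a$.

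**Main result.** *For every $n\ge1$, $J>0$ and $G$, there is a time-independent Hamiltonian $H$ on these registers and at most $80N$ auxiliary qubits, with fewer than $40N$ terms. Each term has norm at most $J$ and acts on at most four qubits, and each qubit enters at most four terms. For every state $|\Psi\rangle$ of the registers,*

$$
e^{-iHT}|\Psi\rangle|\mathrm{start}\rangle=(-i)^{(n+2)(2n+3)}\,\big(U|\Psi\rangle\big)|\mathrm{end}\rangle,\qquad T=\frac{\pi(n+2)}{J}. \tag{4}
$$

*Each of the auxiliary states $|\mathrm{start}\rangle$ and $|\mathrm{end}\rangle$ has one excitation on a fixed qubit. At most $2n+3$ auxiliary qubits are excited at any time.*

To build the network, put

$$
c=n+1,\qquad m=2c+1,\qquad k^*=2c-k .
$$

An *event* is a pair $e=(k,j)$ with $0\le j\le k\le2c$, in row $k$ and column $j$. Directed edges lead from $(k,j)$ to $(k,j+1)$ and to $(k+1,j)$, whenever these are events. We add a start edge entering $(0,0)$ and an end edge leaving $(2c,2c)$. One may picture $m$ tokens, of which token $k$ runs along row $k$, turns at the diagonal, and leaves along column $k$. Every two tokens collide once.

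The tokens carry $c$ bits. Bits $1,\dots,n$ are the address, and bit $c$ is the value of the input qubit. Bit $i$ is present on the set

$$
R_i=\{(i,j):j\le i\}\ \cup\ \{(k,j):i\le j\le k\le i^*\}\ \cup\ \{(k,i^*):k\ge i^*\}. \tag{5}
$$

It enters along row $i$, is shared within a triangle, and leaves along column $i^*$. The triangles are nested, and all bits meet at the central event $(c,c)$.

Let $S(e)=\{i:e\in R_i\}$. For an edge $h$ from $e$ to $e'$, let $S(h)=S(e)\cap S(e')$. For the start and end edges, let $S(h)=\emptyset$. Each edge $h$ is a bundle of qubits $(h,y)$, one for each $y\in\{0,1\}^{S(h)}$. A token carries the bits $y$ by occupying the qubit $(h,y)$. The states $|\mathrm{start}\rangle$ and $|\mathrm{end}\rangle$ excite the start and end edges.

For $e\ne(c,c)$ and $z\in\{0,1\}^{S(e)}$, define

$$
A_{e,z}=B_{e,z}\prod_{h\text{ leaving }e}\sigma^+_{h,\,z|_{S(h)}}\prod_{h\text{ entering }e}\sigma^-_{h,\,z|_{S(h)}} . \tag{6}
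$$

The operator $B_{e,z}$ connects the network to the registers:

$$
B_{e,z}=\begin{cases}
|z_i\rangle\langle z_i|_{C_i}, & e=(i,0)\text{ or }(2c,i^*),\quad 1\le i\le n,\\
|0\rangle\langle z_c|_I, & e=(c,0),\\
|z_c\rangle\langle0|_I, & e=(2c,c),\\
1, &\text{otherwise.}
\end{cases}
$$

The central event has one incoming edge $h$ and one outgoing edge $h'$, and both carry all $c$ bits. There we let $z=(a,b,b')$, with $b,b'\in\{0,1\}$, and set

$$
A_{(c,c),z}=\big(\langle b'|G|b\rangle\big)_{O_a}\,\sigma^+_{h',(a,b')}\,\sigma^-_{h,(a,b)} . \tag{7}
$$

The matrix element is taken in the first qubit of $G$ and leaves an operator on $O_a$.

The Hamiltonian is

$$
H=\sum_{e=(k,j)}\sum_z\Omega_{k-j}\big(A_{e,z}+A_{e,z}^\dagger\big), \tag{8}
$$

with $g=J/(m+1)$ and

$$
\Omega_0=g\sqrt{m(m+1)/2},\qquad \Omega_x=g\sqrt{m(m+1)-x(x+1)}\quad(1\le x\le m). \tag{9}
$$

All $\Omega_x$ are smaller than $J$, and $\Omega_m=0$. The resource bounds are verified in Sec. S1.

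We now solve the dynamics. Call a set $\Lambda$ of events a *history* if it contains the predecessors of each of its members. Section S2 constructs isometries $V_\Lambda$ from the registers into the full system, with

$$
V_\emptyset=1\otimes|\mathrm{start}\rangle,\qquad V_{\rm all}=U\otimes|\mathrm{end}\rangle,\qquad HV_\Lambda=\sum_{\Lambda'}V_{\Lambda'}\,(H_{\rm cl})_{\Lambda'\Lambda}. \tag{10}
$$

The entry of the clock matrix $H_{\rm cl}$ is $\Omega_{k-j}$ between histories that differ by the single event $(k,j)$, and zero otherwise. It does not depend on the address or the data. Equation (10) gives

$$
e^{-iHt}V_\emptyset=\sum_\Lambda V_\Lambda\,(e^{-iH_{\rm cl}t})_{\Lambda\emptyset}.
$$

It remains to show that $H_{\rm cl}$ takes the empty history to the full one.

Let $r_k\in\{0,\dots,k+1\}$ count the events of row $k$ that are missing from $\Lambda$. In a history these are the last $r_k$ events of the row, and the column edges impose exactly the conditions $r_{k-1}\le\max(r_k-1,0)$. So the zero values of $r_k$ come first, and the positive values increase strictly. The set of positive values therefore identifies histories bijectively with subsets of $\{1,\dots,m\}$.

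We regard such a subset as the excited sites of $m$ fictitious spins, with ladder operators $\tau^\pm_x$ and occupations $\nu_x$. The next event in row $k$ has $k-j=r_k-1$, and it lowers $r_k$ by one. Consequently,

$$
H_{\rm cl}=g(L_++L_-),\qquad gL_+=\Omega_0\tau_1^-+\sum_{x=1}^{m-1}\Omega_x\tau_x^+\tau_{x+1}^-,\qquad L_-=L_+^\dagger . \tag{11}
$$

The empty history has all spins excited, and the full history has none.

Each summand of $L_+$ commutes with the adjoint of every other summand, since on a shared site both contain the same ladder operator. Therefore

$$
g^2[L_+,L_-]=\Omega_0^2(1-2\nu_1)+\sum_{x=1}^{m-1}\Omega_x^2(\nu_x-\nu_{x+1}).
$$

Equation (9) gives $\Omega_1^2-2\Omega_0^2=-2g^2$ and $\Omega_x^2-\Omega_{x-1}^2=-2xg^2$ for $2\le x\le m$. We obtain

$$
[L_+,L_-]=2L_z,\qquad L_z=\frac{m(m+1)}4-\sum_{x=1}^m x\,\nu_x . \tag{12}
$$

Since $L_+$ lowers $\sum_xx\nu_x$ by one, we also have $[L_z,L_\pm]=\pm L_\pm$. These are the angular momentum relations, in the representation of Ref. [20], and $H_{\rm cl}=2gL_x$.

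The empty history is annihilated by $L_-$ and has $L_z=-s$, with $s=m(m+1)/4$. It is thus the lowest state of a spin-$s$ multiplet. The full history is the only state with $L_z=s$. It is the top state of this multiplet with the standard sign, because $L_+$ has nonnegative entries.

At $T=\pi/(2g)=\pi(n+2)/J$, the evolution is the rotation $e^{-i\pi L_x}$. It maps the lowest state to $(-i)^{2s}$ times the top state. As $2s=(n+2)(2n+3)$, this proves Eq. (4).

The router executes about $2n^2$ events in a time of order $n$, because events in different rows proceed simultaneously. As in Ref. [12], the result is collected at time $T$, and the device is rearmed by moving one excitation from the end qubit to the start qubit.

## Speed limit

No network with bounded resources has a better scaling. Suppose that each term has norm at most $J$ and acts on at most $\kappa$ qubits, and that each qubit enters at most $D$ terms. Suppose also that for every output there is an initial state of the other qubits for which changing the input from $|0\rangle$ to $|1\rangle$ changes the excitation probability of that output at time $T$ by at least $\eta$. A Lieb–Robinson argument, given in Sec. S3, yields

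$$
T\ge\frac{\ln(1+\eta N)}{2\kappa DJ}. \tag{13}
$$

The exact router has $\eta=1$, and the same bound holds for a QRAM query. Both Eq. (2) and Eq. (8) are therefore optimal up to a constant factor, even among approximate routers.

These statements concern the interaction graph. Our large networks need long connections, as does that of Ref. [12]. Interactions of fixed spatial range obey stronger limits [22].

## Prospects for superconducting circuits

Let every qubit have relaxation time $T_1$ and coherence time $T_2\le2T_1$, at zero temperature. Suppose that the ideal evolution contains at most $\nu$ excitations, including those of the controls. Section S4 shows that for every pure initial state the fidelity obeys

$$
1-F\le\frac{2\nu T}{T_2}. \tag{14}
$$

For Eq. (1) we have $\nu=2$. Take the values of Ref. [6], $J^z/2\pi=10$ MHz and $T_1=T_2=30\,\mu$s, so that $J/2\pi=13.3$ MHz. Then $T=15.3$ ns and $F\ge0.9979$ for every input and control state. At the same $J^z$, the optimum reported in Ref. [6] takes $105$ ns and has average fidelity $0.9907$.

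For the router of Eq. (8) with empty outputs, $\nu=3n+4$, and

$$
1-F\le\frac{2\pi(3n+4)(n+2)}{JT_2}.
$$

Static errors of size at most $\varepsilon$ in all couplings and qubit frequencies change its final state by at most $(5n+7)\varepsilon T$ in norm (Sec. S4). Both bounds grow only as $\log^2N$.

Equations (1) and (2) use the types of coupling proposed in Ref. [6], though with both signs. Equation (8) needs four-body couplings, as does Ref. [12]. We have not designed circuits for these Hamiltonians. Nor do our bounds cover the thermal excitations treated in Ref. [12].

## Conclusion

A static network of locality four and degree four can route a qubit exactly to any of $N$ outputs, selected by $\log_2N$ control qubits, in the optimal time $\Theta(\log N)$. It also gives an exact QRAM query without pulses, faster by a factor of order $\log N$ than the previous static construction. With one control per junction, two-body exchange and $ZZ$ couplings achieve the same scaling. Whether two-body qubit couplings of bounded degree suffice for exact logarithmic-time routing with a binary address remains open.

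## References

1. S. Bose, Phys. Rev. Lett. **91**, 207901 (2003).
2. M. Christandl, N. Datta, A. Ekert and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
3. G. M. Nikolopoulos, D. Petrosyan and P. Lambropoulos, Europhys. Lett. **65**, 297 (2004).
4. M.-H. Yung, arXiv:0705.1560.
5. P. J. Pemberton-Ross and A. Kay, Phys. Rev. Lett. **106**, 020503 (2011).
6. K. S. Christensen, S. E. Rasmussen, D. Petrosyan and N. T. Zinner, arXiv:1909.11412.
7. N. E. Palaiodimopoulos, S. Ohler, M. Fleischhauer and D. Petrosyan, arXiv:2310.10390.
8. C. Miao *et al.*, arXiv:2503.04295.
9. S. Zhang *et al.*, arXiv:2505.13958.
10. V. Giovannetti, S. Lloyd and L. Maccone, Phys. Rev. Lett. **100**, 160501 (2008).
11. C. T. Hann, G. Lee, S. M. Girvin and L. Jiang, PRX Quantum **2**, 020311 (2021).
12. S. Jain, A. M. Dalzell and C. T. Hann, *Scalable Passive QRAM*, arXiv:2610.03700.
13. R. P. Feynman, Optics News **11**, 11 (1985).
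14. A. Peres, Phys. Rev. A **32**, 3266 (1985).
15. N. Margolus, in *Complexity, Entropy, and the Physics of Information* (Addison-Wesley, 1990).
16. D. Janzing, Phys. Rev. A **75**, 012307 (2007).
17. N. P. Breuckmann and B. M. Terhal, arXiv:1311.6101.
18. S. Lloyd and B. M. Terhal, New J. Phys. **18**, 023042 (2016).
19. A. Ciani, B. M. Terhal and D. P. DiVincenzo, arXiv:1812.00454.
20. R. A. Proctor, Amer. Math. Monthly **89**, 721 (1982).
21. D. Rudolph, *Towards a universal gateset for QMA₁*, arXiv:2411.02681.
22. Y. Wang, Y. Alexeev, L. Jiang, F. T. Chong and J. Liu, npj Quantum Inf. **10**, 71 (2024).
23. M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).

---

# Supplementary Material

## S1. Size and connectivity of the network

We first establish two properties of the sets in Eq. (5).

**(a)** If $i\in S(e)$, then some edge entering $e$ carries bit $i$ unless $e=(i,0)$, and some edge leaving $e$ carries bit $i$ unless $e=(2c,i^*)$.

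**(b)** If $e$ is an endpoint of $h$, then $S(e)\setminus S(h)$ has at most one element.

The reflection $(k,j)\mapsto(j^*,k^*)$ preserves every $R_i$, reverses the edges, and exchanges rows with columns. It is therefore enough to prove (a) for entering edges and (b) for row edges.

For (a), we give a predecessor in $R_i$ for each event of $R_i$ other than $(i,0)$. In row $i$, and in the triangle when $j>i$, it is $(k,j-1)$. In the triangle when $j=i<k$, and in column $i^*$ when $k>i^*$, it is $(k-1,j)$.

For (b), the edge $(k,j)\to(k,j+1)$ can enter $R_i$ only if $j+1\in\{i,i^*\}$, and it can leave $R_i$ only if $j=i^*$. Since $i\le c\le i^*$, each condition holds for at most one $i$.

*Locality and norm.* An event has at most four edges. The events with $B_{e,z}\ne1$ have three edges and one register qubit. The central event has two edges and one output qubit. Each $A_{e,z}$ has norm at most one and maps between orthogonal configurations of its edge qubits, so $\|A_{e,z}+A_{e,z}^\dagger\|\le1$.

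*Degree.* By (b), an edge qubit enters at most two terms at each endpoint. At the central event it also enters two terms, by Eq. (7). Since $S(i,0)=S(2c,i^*)=\{i\}$, each control and the input enter four terms. Each output enters at most four terms, one for each pair $(b,b')$.

*Size.* Let $d=\min(j,k^*)$, so that $0\le d\le c$. The set $S(k,j)$ consists of $1,\dots,d$, together with $k$ if $1\le k\le c$ and $j^*$ if $1\le j^*\le c$. Both additions occur only at $(c,c)$. Thus $|S(e)|\le d+1$, and each event has at most $2^{d+1}$ terms, including the central one. There are $4(c-d)+1$ events with a given $d$. The number of terms is at most

$$
\sum_{d=0}^c\big[4(c-d)+1\big]2^{d+1}<2^{c+1}\sum_{r\ge0}(4r+1)2^{-r}=40N .
$$

Each event has at most two outgoing edges, each with at most $2^{d+1}$ qubits. Including the start qubit, there are at most $80N$ auxiliary qubits.

## S2. Reduction to the clock

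For a history $\Lambda$, let $\partial\Lambda$ be the set of edges whose tail lies in $\Lambda$ and whose head does not. We include the start edge when $\Lambda$ is empty and the end edge when $\Lambda$ is full. Say that the input is *in transit* if $(c,0)\in\Lambda$ and $(2c,c)\notin\Lambda$.

For an address $a$, an input value $b$ and any state $|\phi\rangle$ of the outputs, define $W_\Lambda|a,b,\phi\rangle$ as follows:

- The controls are in $|a\rangle$ and the outputs are in $|\phi\rangle$.
- The input is in $|0\rangle$ if it is in transit, and in $|b\rangle$ otherwise.
- On each $h\in\partial\Lambda$, the qubit with label $(a,b)|_{S(h)}$ is excited. All other auxiliary qubits are in $|0\rangle$.

The set $R_c$ is a directed path from $(c,0)$ to $(2c,c)$. Exactly one of its edges lies in $\partial\Lambda$ when the input is in transit, and none does otherwise. So $b$ is recorded in exactly one place, and $W_\Lambda$ extends linearly to an isometry. We set

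$$
V_\Lambda=\begin{cases}W_\Lambda,&(c,c)\notin\Lambda,\\ W_\Lambda U,&(c,c)\in\Lambda.\end{cases}
$$

This gives the first two identities in Eq. (10).

Write $A_e=\sum_zA_{e,z}$. It annihilates the range of $W_\Lambda$ unless every edge entering $e$ lies in $\partial\Lambda$. That happens exactly when $e$ can be added to $\Lambda$ to give a new history. Suppose so, and let $e\ne(c,c)$.

By (a), each bit of $z$ is tested either by an incoming qubit or by $B_{e,z}$. Only $z=(a,b)|_{S(e)}$ survives. This term empties the incoming edges and excites the correctly labelled qubits on the outgoing edges, which were empty because $e\notin\Lambda$. At $(c,0)$ it also resets the input from $|b\rangle$ to $|0\rangle$. At $(2c,c)$ the input is in transit, and the term restores it from $|0\rangle$ to $|b\rangle$. Hence $A_eW_\Lambda=W_{\Lambda\cup\{e\}}$.

At the central event, Eq. (7) gives instead

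$$
A_eW_\Lambda|a,b,\phi\rangle=\sum_{b'}W_{\Lambda\cup\{e\}}\Big(|a,b'\rangle\otimes\big(\langle b'|G|b\rangle\big)_{O_a}|\phi\rangle\Big)=W_{\Lambda\cup\{e\}}U|a,b,\phi\rangle .
$$

In both cases, $A_eV_\Lambda=V_{\Lambda\cup\{e\}}$.

Similarly, $A_e^\dagger$ annihilates the range of $W_\Lambda$ unless every edge leaving $e$ lies in $\partial\Lambda$. That happens exactly when $e$ can be removed from $\Lambda$ to give a history. For $e\ne(c,c)$, the second half of (a) selects the single label $z=(a,b)|_{S(e)}$, and the term reverses the step described above. At the central event, $A_e^\dagger W_\Lambda=W_{\Lambda\setminus\{e\}}U^\dagger$. In both cases, $A_e^\dagger V_\Lambda=V_{\Lambda\setminus\{e\}}$. Summing over events proves the last identity in Eq. (10).

Finally, every edge lies on one of the $m$ directed paths formed by row $k$ followed by column $k$, with the start and end edges attached to the first and last paths. A directed path leaves a history at most once. Thus $|\partial\Lambda|\le m=2n+3$, which bounds the number of auxiliary excitations.

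## S3. Proof of the speed limit

We use the series form of the Lieb–Robinson bound [23]. For operators $X$ and $Y$ of unit norm on different qubits,

$$
\|[Y(T),X]\|\le2\sum_{\ell\ge1}\frac{(2JT)^\ell}{\ell!}\,p_\ell .
$$

Here $p_\ell$ counts sequences of $\ell$ terms in which the first touches the qubit of $X$, consecutive terms overlap, and the last touches the qubit of $Y$.

Take $X=\sigma_I^x$ and $Y=\sigma^z_{O_a}$. The matrix element of the commutator between the two initial states with input $|1\rangle$ and $|0\rangle$ is the difference of their expectation values of $Y(T)$. Its modulus is at least $2\eta$.

There are at most $D(\kappa D)^{\ell-1}$ sequences of length $\ell$ starting at the input, and each ends on at most $\kappa$ outputs. Summing over all outputs gives

$$
2\eta N\le2\big(e^{2\kappa DJT}-1\big),
$$

which is Eq. (13). For a QRAM query, use $X=\sigma^x_{O_a}$ and $Y=\sigma^z_I$, and count the sequences in reverse.

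## S4. Decoherence and static errors

Each qubit has the Lindblad operators $T_1^{-1/2}\sigma^-$ and $(2/T_2-1/T_1)^{1/2}\hat n$. Let $\hat{\mathcal N}$ be the total excitation number. The trajectory without jumps is

$$
|\tilde\psi\rangle=e^{-(iH+\hat{\mathcal N}/T_2)T}|\psi(0)\rangle ,
$$

and the final density matrix satisfies $\rho\ge|\tilde\psi\rangle\langle\tilde\psi|$. The no-jump evolution is a contraction. Comparing it with the ideal state $|\psi(t)\rangle$ by Duhamel's formula gives

$$
\|\tilde\psi-\psi(T)\|\le\frac1{T_2}\int_0^T\|\hat{\mathcal N}\psi(t)\|\,dt\le\frac{\nu T}{T_2}.
$$

Therefore $F\ge|\langle\psi(T)|\tilde\psi\rangle|^2\ge1-2\nu T/T_2$, which is Eq. (14).

For Eq. (8) with $G=\mathrm{SWAP}$ and empty outputs, the ideal evolution stays in the span $\mathcal K$ of the computational basis states $V_\Lambda|a,b,0\rangle$. These have at most $m$ auxiliary excitations, $n$ control excitations and one excitation on the input or an output. Hence $\nu=3n+4$.

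Now let $\delta H$ change each coupling by at most $\varepsilon$ and add a shift $\varepsilon_q\hat n_q$, with $|\varepsilon_q|\le\varepsilon$, on each qubit. By Sec. S2, every individual term maps a basis state of $\mathcal K$ to another such state or to zero. By Eq. (11), at most $m$ terms act nontrivially on a given basis state, one for each value of $k-j$. The restriction of $\delta H$ to $\mathcal K$ is thus Hermitian with absolute column sums at most $(m+\nu)\varepsilon$, and its norm obeys the same bound. Duhamel's formula bounds the change of the final state by $(m+\nu)\varepsilon T=(5n+7)\varepsilon T$.
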